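\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\F}{\mathcal F}
\newcommand{\Ra}{\mathcal R}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\mathrm i}

\begin{document}

\title[Noncommutative Vilenkin--Fej\'er means]
{A short proof of the maximal inequalities for
noncommutative Vilenkin--Fej\'er means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jiao, Luo, Zhao and Zhou proved weak type $(1,1)$ and strong type $(p,p)$
maximal inequalities for the Fej\'er means of operator-valued functions with
respect to bounded Vilenkin-like systems. We give a short proof from the
definitions. The kernel estimate uses only orthogonality, and one operator
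Cauchy--Schwarz inequality replaces the noncommutative Calder\'on--Zygmund
decomposition. The same kernel computation gives their asymmetric inequalities
for the full sequence of means rather than a lacunary subsequence, which they
left open. All results pass to the hyperfinite $\mathrm{II}_1$ factor.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Setting}
Let $m_k\ge2$, $k\ge0$, be integers with $R=\sup_k m_k<\infty$. Put $M_0=1$
and $M_{k+1}=m_kM_k$. Give $G=\prod_{k\ge0}\{0,\dots,m_k-1\}$ the uniform
product probability. The sets
\[
I_n(t)=\{s\in G: s_k=t_k\text{ for }k<n\}
\]
have measure $1/M_n$. They are the atoms of a $\sigma$-algebra $\F_n$, with
conditional expectation $\E_n$. A \emph{Vilenkin-like system} \cite{Gat} has
the form
\[
\psi_j=\prod_{k\ge0}r_k^{j^{(k)}},\qquad j^{(k)}=M_k\lfloor j/M_k\rfloor,
\qquad j\ge0,
\]
where the functions $r_k^u$ are $\F_{k+1}$-measurable, $r_k^0=1$, and
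\begin{equation}\label{eq:V}
\E_k\Big(r_k^{u+iM_k}\,\overline{r_k^{u+i'M_k}}\Big)=\delta_{ii'}
\qquad(M_{k+1}\mid u,\quad 0\le i,i'<m_k).
\end{equation}
The definition in \cite{Gat,JLZZ} has two further conditions, one of them being
$\|r_k^u\|_\infty^2\le m_k/\delta$ for a fixed $\delta>1$. We do not assume
them.

Let $(\M,\tau)$ be a semifinite von Neumann algebra and let
$\N=L_\infty(G)\bar\otimes\M$, with trace $\varphi=\int\otimes\,\tau$. Write
$|x|^2=x^*x$, and $f_n=\E_nf$ for $n\ge1$. The Fej\'er (Ces\`aro) means are
\[
\sigma_lf(t)=\frac1l\int_GF_l(t,s)f(s)\,ds,\qquad
F_l=\sum_{i=1}^lD_i,\qquad
D_i(t,s)=\sum_{j<i}\psi_j(t)\overline{\psi_j(s)}.
\]
The maximal (quasi-)norms are the usual ones:
\begin{align*}
\|(x_l)\|_{\Lambda_{p,\infty}(\ell_\infty)}
&=\sup_{\lambda>0}\inf\big\{\lambda\,\varphi(1-e)^{1/p}:
 e\text{ a projection},\ \textstyle\sup_l\|ex_le\|_\infty\le\lambda\big\},\\
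\|(x_l)\|_{L_p(\ell_\infty)}
&=\inf\big\{\|b\|_{2p}\|b'\|_{2p}:x_l=by_lb',\ \|y_l\|_\infty\le1\big\}.
\end{align*}
Constants $C$ depend only on $R$, and constants $C_p$ only on $R$ and $p$.

Our main purpose is to give a simple proof of the following theorem of Jiao,
Luo, Zhao and Zhou \cite[Theorem 1.1]{JLZZ}.

\begin{mainthm}\label{A}
For every Vilenkin-like system,
\begin{enumerate}
\item[(i)] $\|(\sigma_lf)_{l\ge1}\|_{\Lambda_{1,\infty}(\ell_\infty)}
 \le C\|f\|_1$;
\item[(ii)] $\|(\sigma_lf)_{l\ge1}\|_{L_p(\ell_\infty)}
 \le C(1-1/p)^{-2}\|f\|_p$ for $1<p\le\infty$.
\end{enumerate}
\end{mainthm}

\subsection*{Previous work}
For scalar functions, (i) is due to Schipp \cite{Sch} for the Walsh system, to
P\'al and Simon \cite{PS} for bounded Vilenkin systems, and to G\'at \cite{Gat}
for Vilenkin-like systems.

The only proof of Theorem \ref{A} known to us is that of \cite{JLZZ}. It quotes
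G\'at's kernel estimates and derives further $L_1$ and $L_2$ estimates from
them. It then applies the noncommutative Calder\'on--Zygmund decomposition of
Cadilhac, Conde-Alonso and Parcet \cite{CCP}, with separate arguments for the
good, diagonal bad and off-diagonal bad parts.

Two recent papers refine this method in other settings. Cadilhac, Le Merdy and
Zadeh \cite[\S4.1]{CLZ} use a decomposition without cancellation, which retains
the off-diagonal part. Hong, Wang, Wang and Xu \cite[Theorem 3.1]{HWWX} prove a
weak type criterion for dyadic series on $\mathbb R^d$ under an $L_1$
condition. Their criterion needs no rate of decay. Its proof uses a good part,
three bad terms, a row--column factorization and successive spectral cuts.

\subsection*{What is new}
Our proof of Theorem \ref{A} occupies Sections \ref{s:kernel} and
\ref{s:weak}. It simplifies both halves of the argument.

\emph{The kernel estimate} is derived from orthogonality and the vanishing of
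complete blocks of the Dirichlet kernel. No result of \cite{Gat} or
\cite{JLZZ} is used, and the hypothesis involving $\delta$ disappears.

\emph{The weak type estimate} uses no Calder\'on--Zygmund decomposition. We
dominate $f_n$ by a weighted sum of its diagonal blocks with respect to
Cuculescu's projections; see \eqref{eq:key}. The weights grow polynomially and
the kernel tails decay geometrically, so the loss is harmless. There are no
off-diagonal terms and no cancellation argument.

The proof of (i) is self-contained. As in \cite{JLZZ}, (ii) then follows from
the interpolation theorem of Junge and Xu.

The method also strengthens the second theorem of \cite{JLZZ}. Put
\[
\|(x_n)\|_{p,c}=\Big\|\Big(\sum_n|x_n|^2\Big)^{1/2}\Big\|_p,\qquad
\|f\|_{H_p^c}=\|(f_n-f_{n-1})_{n\ge1}\|_{p,c},\qquad f_0:=0.
\]
Define $\Lambda_{p,\infty}(\ell_\infty^c)$ by replacing $ex_le$ with $x_le$
above. Let $\|(x_l)\|_{L_p(\ell_\infty^c)}$ be the infimum of $\|g\|_p$ over
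those $g\ge0$ for which $|x_l|^2\le g^2$ for all $l$; equivalently, $x_l=y_lg$
with contractions $y_l$. Row spaces are defined by taking adjoints.

\begin{mainthm}\label{B}
For every Vilenkin-like system the following hold.
\begin{enumerate}
\item[(i)] If $1\le p\le2$, then
$\|(\sigma_lf)_{l\ge1}\|_{\Lambda_{p,\infty}(\ell_\infty^c)}
\le C_p\|f\|_{H_p^c}$, and likewise for rows.
\item[(ii)] If $1<p<2$, every $f\in L_p(\N)$ is a sum $f^c+f^r$ with
\[
\|(\sigma_lf^c)_{l\ge1}\|_{L_p(\ell_\infty^c)}
+\|(\sigma_lf^r)_{l\ge1}\|_{L_p(\ell_\infty^r)}\le C_p\|f\|_p.
\]
\end{enumerate}
\end{mainthm}

For $p<2$ this was known only along lacunary subsequences
\cite[Theorem 1.2]{JLZZ}. Part (i) is inequality (1.5) of \cite{JLZZ}, which is
left open there. Like \cite{JLZZ}, we reduce to the martingale inequalities of
Hong, Junge and Parcet \cite{HJP}. Our reduction, in Section \ref{s:asym},
needs neither atomic decomposition nor interpolation of Hardy spaces. Section
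\ref{s:R} transfers both theorems to the hyperfinite factor, and so covers
\cite[Theorems 1.3 and 1.5]{JLZZ} as well.

\section{The kernel estimate}\label{s:kernel}

We use only the following two standard properties of the system. Theorems
\ref{A} and \ref{B} hold for every system that has them.

\begin{lemma}\label{l:basic}
A Vilenkin-like system satisfies:
\begin{enumerate}
\item[(O)] $(\psi_j)_{j<M_n}$ is an orthonormal basis of $L_2(G,\F_n)$, and
hence $\sum_{j<M_n}|\psi_j(t)|^2=M_n$;
\item[(Z)] $D_l(t,s)=0$ whenever $M_n\mid l$ and $s\notin I_n(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that, when $M_n\mid u$,
\[
P_{n,u}(t,s):=\sum_{u\le j<u+M_n}\ \prod_{k<n}
r_k^{j^{(k)}}(t)\overline{r_k^{j^{(k)}}(s)}=M_n\chi_{I_n(t)}(s).
\]
This is trivial for $n=0$. If $M_{n+1}\mid u$, then
\[
P_{n+1,u}(t,s)=\sum_{i<m_n}r_n^{u+iM_n}(t)\overline{r_n^{u+iM_n}(s)}\,
P_{n,u+iM_n}(t,s).
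\]
For fixed $t_0,\dots,t_{n-1}$, the square matrix
$(m_n^{-1/2}r_n^{u+iM_n}(t))_{i,t_n}$ has orthonormal rows by \eqref{eq:V}. So
it has orthonormal columns, and the claim follows by induction.

The factors of $\psi_j$ with $k\ge n$ do not depend on $j\in[u,u+M_n)$, so the
claim gives (Z). For $u=0$ these factors equal $1$. The claim then says that the
square matrix of the values of $M_n^{-1/2}\psi_j$, $j<M_n$, on the atoms of
$\F_n$ is unitary. This is (O).
\end{proof}

Put $\Delta_a(t)=I_a(t)\setminus I_{a+1}(t)$ and, for $n\ge1$,
\[
\kappa_n(t,s)=\frac1{M_{n-1}}\max_{l\le M_n}|F_l(t,s)|.
\]
This kernel is symmetric and $\F_n\otimes\F_n$-measurable. If $n(l)$ denotes
the least $n\ge1$ with $l\le M_n$, then $|F_l|/l\le\kappa_{n(l)}$.

\begin{lemma}\label{l:kernel}
For $t\in G$ and $1\le k\le n$,
\begin{equation}\label{eq:K}
\int_G\kappa_n(t,s)\,ds\le C,\qquad
\int_{G\setminus I_k(t)}\kappa_n(t,s)\,ds\le C\,2^{-(n-k)/4}.
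\end{equation}
\end{lemma}

\begin{proof}
Fix $0\le a<n$, and put $L=M_{a+1}$ and $N=M_n$. For $s\in\Delta_a(t)$,
property (Z) gives
\[
D_l(t,s)=\sum_{j\in J_l}\psi_j(t)\overline{\psi_j(s)},\qquad
J_l=\{j:L\lfloor l/L\rfloor\le j<l\}.
\]
Each $j$ lies in at most $L$ of the sets $J_l$. So for $l\le N$ and
$s\in\Delta_a(t)$ we have
$F_l(t,s)=\sum_{j<N}\gamma_{lj}\psi_j(t)\overline{\psi_j(s)}$, with constants
$0\le\gamma_{lj}\le L$. Integrate the squared moduli of these two expansions
over all $s\in G$. By (O),
\begin{equation}\label{eq:L2}
\sum_{l\le N}\int_{\Delta_a(t)}|D_l|^2\,ds\le LN,\qquad
\sum_{l\le N}\int_{\Delta_a(t)}|F_l|^2\,ds\le(LN)^2.
\end{equation}
Since $F_0=0$ and $|F_l|^2-|F_{l-1}|^2\le2|F_l||D_l|$, we have the familiar
discrete Sobolev inequality
$\max_{l\le N}|F_l|^2\le2\sum_{l\le N}|F_l||D_l|$. By \eqref{eq:L2} and
Cauchy--Schwarz, its right side has integral at most $2(LN)^{3/2}$ over
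$\Delta_a(t)$. This set has measure at most $1/M_a$, so
\begin{equation}\label{eq:shell}
\int_{\Delta_a(t)}\kappa_n\,ds
\le\frac{\sqrt2\,(LN)^{3/4}}{M_a^{1/2}M_{n-1}}
\le\sqrt2\,R^{3/2}\Big(\frac LN\Big)^{1/4}\le C\,2^{-(n-a)/4}.
\end{equation}
Summing over $a<k$ gives the second estimate in \eqref{eq:K}. Finally,
$|D_l|\le N$ for $l\le N$ by (O). Hence $\kappa_n\le RN$ and
$\int_{I_n(t)}\kappa_n\,ds\le R$. Together with the case $k=n$, this gives the
first estimate.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{s:weak}

For measurable operators $x_i$ and numbers $\omega_i>0$, we have the
Cauchy--Schwarz inequality
\begin{equation}\label{eq:CS}
\Big|\sum_ix_i\Big|^2\le\Big(\sum_i\omega_i^{-1}\Big)\sum_i\omega_i|x_i|^2.
\end{equation}
Indeed, the difference of the two sides is
$\sum_{i<j}|\omega_ix_i-\omega_jx_j|^2/(\omega_i\omega_j)$. In particular, a
positive operator is dominated by a weighted sum of its diagonal blocks.
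Cadilhac and Ricard \cite[Lemma 3.1]{CR} used this domination to simplify
noncommutative Marcinkiewicz interpolation. We borrow it, but apply it to the
input of the $n$-th operator, with weights centred at the scale $n$.

Let $T_nf(t)=\int_G\kappa_n(t,s)f(s)\,ds$. These maps are positive,
$T_nf=T_nf_n$, and $\|T_nf\|_\infty\le C\|f\|_\infty$.

\begin{proposition}\label{p:weak}
For $0\le f\in L_1(\N)$ and $\lambda>0$, there is a projection $e\in\N$ such
that $\lambda\varphi(1-e)\le C\|f\|_1$ and $e(T_nf)e\le C\lambda$ for all $n$.
\end{proposition}

\begin{proof}
Define Cuculescu's projections \cite{Cu} by
\[
q_0=1,\qquad p_n=\chi_{(\lambda,\infty)}(q_{n-1}f_nq_{n-1}),\qquad
q_n=q_{n-1}-p_n,\qquad q=\bigwedge_nq_n.
\]
Then $p_n$ and $q_n$ are $\F_n$-measurable, $q_nf_nq_n\le\lambda$, and
$\lambda p_n\le p_nf_np_n$. The $p_k$ are disjoint and have sum $1-q$. Also
$\varphi(p_kf_np_k)=\varphi(p_kf)$ for $n\ge k$. Thus
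\begin{equation}\label{eq:cuc}
\lambda\varphi(1-q)\le\sum_k\varphi(p_kf)\le\|f\|_1.
\end{equation}

Apply \eqref{eq:CS} to $f_n^{1/2}=f_n^{1/2}q_n+\sum_{k\le n}f_n^{1/2}p_k$, with
weights $1$ and $(n-k+1)^2$. As $1+\pi^2/6<3$, we get
\begin{equation}\label{eq:key}
f_n\le3\lambda+3\sum_{k=1}^n(n-k+1)^2\,p_kf_np_k.
\end{equation}
If $s\in I_k(t)$, then $q(t)p_k(s)=q(t)p_k(t)=0$. Hence, applying $T_n$ to
\eqref{eq:key} and compressing by $q$, we obtain
\[
q(T_nf)q\le C\lambda+3\,qBq\qquad\text{for all }n,
\]
where $B$ is the following sum of positive terms:
\[
B(t)=\sum_{k\ge1}\sum_{n\ge k}(n-k+1)^2
\int_{G\setminus I_k(t)}\kappa_n(t,s)\,(p_kf_np_k)(s)\,ds.
\]
Both $\kappa_n$ and the relation $s\notin I_k(t)$ are symmetric in $s$ and $t$.
So Fubini's theorem, \eqref{eq:K} and \eqref{eq:cuc} give
\[
\varphi(B)\le C\sum_{k\ge1}\varphi(p_kf)\sum_{n\ge k}(n-k+1)^2\,2^{-(n-k)/4}
\le C\|f\|_1.
\]
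Take $e=q\wedge\chi_{[0,\lambda]}(B)$. Then $e(T_nf)e\le(C+3)\lambda$, and
$\lambda\varphi(1-e)\le\|f\|_1+\varphi(B)$ by \eqref{eq:cuc} and Chebyshev's
inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Write $f=\sum_{\nu=0}^3\ii^\nu f^{(\nu)}$ with $f^{(\nu)}\ge0$ and
$\|f^{(\nu)}\|_p\le\|f\|_p$. Split the scalar kernel $F_l/l$ in the same way
into four kernels with values between $0$ and $\kappa_{n(l)}$. Then
$(\sigma_lf)_l$ is a combination, with coefficients of modulus one, of sixteen
sequences $(x_l)$. Each of them satisfies, for some $\nu$,
\[
0\le x_l\le T_{n(l)}f^{(\nu)}\qquad(l\ge1).
\]
For (i), take the infimum of the four projections that Proposition
\ref{p:weak} gives for the $f^{(\nu)}$, and rescale $\lambda$.

In (ii), the case $p=\infty$ follows from \eqref{eq:K}. For $1<p<\infty$ we use
\cite[Theorem 3.1]{JX}: if a sequence of positive linear maps $T_n$ has maximal
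weak type $(1,1)$ and is uniformly bounded on $L_\infty$, both with constant
$A$, then for each $0\le h\in L_p$ there is $b$ such that $T_nh\le b$ for all
$n$ and $\|b\|_p\le cA(1-1/p)^{-2}\|h\|_p$, where $c$ is universal. Take
$h=f^{(\nu)}$. Then $0\le x_l\le b$, so $x_l=b^{1/2}y_lb^{1/2}$ with
contractions $y_l$. The triangle inequality in $L_p(\ell_\infty)$ finishes the
proof.
\end{proof}

\section{Asymmetric inequalities for the full sequence}\label{s:asym}

We show that $\sigma_lf$ is a bounded scalar average of the martingale $(f_n)$,
up to an error that has a column majorant.

\begin{proposition}\label{p:struct}
Let $1\le p\le2$ and $f\in H_p^c$. There are scalar functions $c_{l,a}$ on $G$
and $0\le g\in L_p(\N)$, with $\|g\|_p\le C\|f\|_{H_p^c}$, such that for all
$l\ge1$
\[
\sigma_lf=\sum_{a\le n(l)}c_{l,a}f_a+\rho_l,\qquad
\sum_a|c_{l,a}|\le C,\qquad|\rho_l|^2\le g^2.
\]
\end{proposition}

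We need a Schur test for adapted sequences. The factorization and splitting in
its proof are those of the noncommutative Davis decomposition of
Randrianantoanina, Wu and Xu \cite{RWX}; see also \cite{BCPY}. We use the
standard fact \cite{FK} that, for positive operators $z_n$,
\begin{equation}\label{eq:FK}
\varphi\Big(\big(\textstyle\sum_nz_n\big)^\theta\Big)
\le\sum_n\varphi(z_n^\theta)\quad\text{if }0<\theta\le1,
\quad\text{with the reverse inequality if }\theta\ge1.
\end{equation}

\begin{lemma}\label{l:schur}
Let $1\le p\le2$ and $j\ge1$. For $n\ge j$, let
$h_n:G\times G\to\mathbb C^{d_n}$ be $\F_n\otimes\F_n$-measurable and vanish
unless $s\in I_{n-j}(t)$. Suppose that its Euclidean norm satisfies
\[
\sup_t\int|h_n(t,s)|\,ds\le\eta,\qquad\sup_s\int|h_n(t,s)|\,dt\le\eta.
\]
Let $H_nx(t)=\int h_n(t,s)x(s)\,ds$, regarded as a column of $d_n$ operators.
If each $x_n\in L_p(\N)$ is $\F_n$-measurable, then
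\[
\|(H_nx_n)_{n\ge j}\|_{p,c}\le\sqrt2\,(j+1)\,\eta\,\|(x_n)_{n\ge j}\|_{p,c}.
\]
\end{lemma}

\begin{proof}
By Minkowski's inequality and the scalar Schur test,
$\|H_nx\|_p\le\eta\|x\|_p$ and $\|H_nx\|_2\le\eta\|x\|_2$. This settles $p=2$.
Let $p<2$ and $1/p=1/2+1/r$. By monotone convergence and scaling, we may assume
that the sequence is finite and that $\|(x_n)\|_{p,c}=1$. Put
\[
V_n=\Big(\sum_{j\le k\le n}|x_k|^2\Big)^{1/2},\qquad w_n=V_n^{1-p/2},
\]
so that $V_n=w_n=0$ for $n<j$. By operator monotonicity, both $(w_n)$ and
$(w_n^2)$ increase. The last term $w$ of $(w_n)$ has $\|w\|_r=1$.

The polar decomposition of the column with entries $x_n$ and $V_{n-1}$ gives
$x_n=v_nV_n$ and $V_{n-1}=v_n'V_n$, with $|v_n|^2+|v_n'|^2\le1$. Put
$u_n=v_nV_n^{p/2}$, so that $x_n=u_nw_n$. Apply H\"older's inequality to
$V_{n-1}=(v_n'V_n^{p/2})w_n$, and then the weighted arithmetic--geometric mean
inequality:
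\[
\|V_{n-1}\|_p^p
\le\big(\|V_n\|_p^p-\|u_n\|_2^2\big)^{p/2}\big(\|V_n\|_p^p\big)^{1-p/2}
\le\|V_n\|_p^p-\tfrac p2\|u_n\|_2^2.
\]
Hence $\sum_n\|u_n\|_2^2\le2/p\le2$.

Let $z_n=w_n-w_{n-j}\ge0$. Since $w_{n-j}$ is constant on $I_{n-j}(t)$,
\[
H_nx_n=(H_nu_n)w_{n-j}+H_n(u_nz_n).
\]
As $w_{n-j}^2\le w^2$, we have $w_{n-j}=b_nw$ with contractions $b_n$.
H\"older's inequality gives
\[
\|((H_nu_n)w_{n-j})_n\|_{p,c}
\le\Big(\sum_n\|(H_nu_n)b_n\|_2^2\Big)^{1/2}\|w\|_r\le\sqrt2\,\eta.
\]
Next, $\sum_nz_n\le jw$, so $\sum_n\|z_n\|_r^r\le j^r$ by \eqref{eq:FK} with
$\theta=r$. By \eqref{eq:FK} with $\theta=p/2$ and H\"older's inequality,
\[
\|(H_n(u_nz_n))_n\|_{p,c}
\le\eta\Big(\sum_n\|u_n\|_2^p\|z_n\|_r^p\Big)^{1/p}\le\sqrt2\,j\,\eta.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:struct}]
Let $n=n(l)$. Define $c_{l,a}(t)$ to be the integral of $F_l(t,\cdot)/l$ over
$\Delta_a(t)$ if $0\le a<n$, and over $I_n(t)$ if $a=n$. Then
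$\sum_a|c_{l,a}|\le C$ by \eqref{eq:K}. We have $\sigma_lf=\sigma_lf_n$, and
$f_a$ is constant on $I_a(t)$. So the required identity holds with
\[
\rho_l=\sum_{j=1}^{n}\rho_{l,j},\qquad
\rho_{l,j}(t)=\frac1l\int_{\Delta_{n-j}(t)}F_l(t,s)(f_n-f_{n-j})(s)\,ds.
\]

Fix $j\ge1$ and put $x_n=f_n-f_{n-j}$ for $n\ge j$. The triangle inequality
gives $\|(x_n)\|_{p,c}\le j\|f\|_{H_p^c}$. For a given $n\ge j$, set $a=n-j$,
$\beta=(M_{a+1}M_n)^{1/4}$ and
\[
h_n(t,s)=\frac{\chi_{\Delta_a(t)}(s)}{M_{n-1}}
\big(\beta^{-1}F_i(t,s),\ \beta D_i(t,s)\big)_{1\le i\le M_n}
\in\mathbb C^{2M_n}.
\]
By \eqref{eq:L2}, $\int|h_n|^2\,ds\le2(M_{a+1}M_n)^{3/2}M_{n-1}^{-2}$. The
computation \eqref{eq:shell} therefore gives $\int|h_n|\,ds\le C2^{-j/4}$.
Since $|h_n|$ is symmetric, Lemma \ref{l:schur} shows that
\[
g_j=\Big(\sum_{n\ge j}|H_nx_n|^2\Big)^{1/2}
\quad\text{satisfies}\quad\|g_j\|_p\le Cj^2\,2^{-j/4}\|f\|_{H_p^c}.
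\]

The Sobolev inequality of Section \ref{s:kernel} also holds for operators. Put
$y_i(t)=\int_{\Delta_a(t)}F_i(t,s)x_n(s)\,ds$ and $y_i'=y_i-y_{i-1}$. Then
$y_0=0$ and
\[
|y_i|^2-|y_{i-1}|^2=y_i^*y_i'+(y_i')^*y_i-|y_i'|^2
\le\beta^{-2}|y_i|^2+\beta^2|y_i'|^2.
\]
Summing gives $|y_l|^2\le M_{n-1}^2|H_nx_n|^2$ for all $l\le M_n$. If $n(l)=n$,
then $\rho_{l,j}=y_l/l$ and $l\ge M_{n-1}$, so $|\rho_{l,j}|^2\le g_j^2$.
Finally, by \eqref{eq:CS} and the triangle inequality for $\|\cdot\|_{p,c}$,
\[
|\rho_l|^2\le g^2:=2\sum_{j\ge1}j^2g_j^2,\qquad
\|g\|_p\le\sqrt2\sum_{j\ge1}j\|g_j\|_p\le C\|f\|_{H_p^c}.\qedhere
\]
\end{proof}

We now use the same martingale inequalities as \cite{JLZZ}, namely
\cite[Theorems A(ii) and B]{HJP}.
\begin{enumerate}
\item[(M1)] For $1\le p\le2$,
$\|(f_n)\|_{\Lambda_{p,\infty}(\ell_\infty^c)}\le C_p\|f\|_{H_p^c}$.
\item[(M2)] For $1<p<2$, every $f\in L_p$ is a sum $f^c+f^r$ with
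$\|f^c\|_{H_p^c}+\|(f^c_n)\|_{L_p(\ell_\infty^c)}\le C_p\|f\|_p$, and with the
corresponding row estimate for $f^r$.
\end{enumerate}
They are stated in \cite{HJP} for normalized traces, and hold for finite traces
by scaling. They extend to our semifinite $\N$ as follows. By density, in
$H_p^c$ or in $L_p$ respectively, $f=\sum_{i\ge1}f^{[i]}$ with
$\|f^{[i]}\|\le C4^{-i}\|f\|$, where each $f^{[i]}$ is a step function with
values in a corner of $\M$ of finite trace. For (M1), treat $f^{[i]}$ at level
$2^{-i}\lambda$, extend the resulting projection by the identity outside its
corner, and take the infimum over $i$. For (M2), add the decompositions of the
$f^{[i]}$ and use \eqref{eq:CS} with weights $2^i$.

\begin{proof}[Proof of Theorem \ref{B}]
(i) By (M1), there is a projection $e_0$ with
$\sup_a\|f_ae_0\|_\infty\le\lambda$ and
$\lambda^p\varphi(1-e_0)\le C_p\|f\|_{H_p^c}^p$. Take $g$ from Proposition
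\ref{p:struct} and put $e=e_0\wedge\chi_{[0,\lambda]}(g)$. Then
$\|(\sigma_lf)e\|_\infty\le(C+1)\lambda$ for all $l$, and
$\lambda^p\varphi(1-e)\le C_p\|f\|_{H_p^c}^p+\|g\|_p^p$.

(ii) Take $f^c$ and $f^r$ from (M2). Write $f^c_a=y_ab$ with contractions
$y_a$, $b\ge0$ and $\|b\|_p\le C_p\|f\|_p$. Proposition \ref{p:struct}, applied
to $f^c$, gives $|\sigma_lf^c|^2\le C(b^2+g^2)$ for all $l$, and
$\|(b^2+g^2)^{1/2}\|_p\le\|b\|_p+\|g\|_p\le C_p\|f\|_p$.

The row statements follow by taking adjoints, since the system
$(\overline{\psi_j})$ also satisfies (O) and (Z).
\end{proof}

\section{The hyperfinite factor}\label{s:R}

Let $(\Ra,\tau)=\bigotimes_{k\ge0}\mathbb M_{m_k}$, with normalized traces. Let
$\mathcal E_n$ be the conditional expectation onto the first $n$ factors; these
expectations define $H_p^c(\Ra)$. In $\mathbb M_{m_k}$, with indices modulo
$m_k$, put $A_k=\sum_ue^{2\pi\ii u/m_k}e_{u,u}$ and $B_k=\sum_ue_{u,u+1}$. Let
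$j_0,j_1,\dots$ be the digits of $j$ in the number system of
$m'=(m_0,m_0,m_1,m_1,\dots)$. The noncommutative Vilenkin system and its
Fej\'er means are
\[
W_j=\bigotimes_kA_k^{j_{2k}}B_k^{j_{2k+1}},\qquad
\sigma_l^{\Ra}x=\sum_{j<l}\Big(1-\frac jl\Big)\tau(xW_j^*)W_j.
\]

\begin{mainthm}
Theorems \ref{A} and \ref{B} hold for $(\sigma_l^{\Ra})_{l\ge1}$ on $\Ra$.
\end{mainthm}

\begin{proof}
We use the usual transference (cf.\ \cite{CXY,JLZZ}), and return to $\Ra$ by
selecting one fibre (cf.\ \cite[\S3.2]{CLZ}).

Let $G$ be the space built from $m'$, with the Vilenkin system
$\psi_j(t)=\prod_ke^{2\pi\ii j_kt_k/m_k'}$. Group its coordinates in pairs, so
that $G$ becomes the space built from $(m_k^2)$. This only discards every other
scale, so (O) and (Z) still hold.

Since $B_kA_k=e^{2\pi\ii/m_k}A_kB_k$, the trace-preserving automorphisms
$\alpha_t=\bigotimes_k\operatorname{Ad}(B_k^{t_{2k}}A_k^{-t_{2k+1}})$ satisfy
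$\alpha_t(W_j)=\psi_j(t)W_j$. For $x\in L_p(\Ra)$, put $f(t)=\alpha_t(x)$. Then
\[
\sigma_lf(t)=\alpha_t(\sigma_l^{\Ra}x),\qquad f_n(t)=\alpha_t(\mathcal E_nx).
\]
These identities are clear for $x=W_j$, and follow in general by density in
$L_1$. Also $\|f\|_p=\|x\|_p$ and $\|f\|_{H_p^c}=\|x\|_{H_p^c}$. The case
$p=\infty$ is now immediate.

For $p<\infty$, apply Theorem \ref{A}(i), Theorem \ref{A}(ii) or Proposition
\ref{p:struct} to $f$, with $\M=\Ra$. We obtain a projection $e$, a
factorization $\sigma_lf=by_lb'$, or a majorant $g$. In each case the conclusion
consists of countably many relations that hold for almost every $t$, and a bound
for the integral of one function. That function is, respectively,
\[
\tau(1-e(t)),\qquad\|b(t)\|_{2p}^p\|b'(t)\|_{2p}^p,\qquad\|g(t)\|_p^p.
\]
Choose $t$ at which the relations hold and this function is at most its mean,
and apply $\alpha_t^{-1}$. This proves Theorem \ref{A} and Proposition
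\ref{p:struct} in $\Ra$, with constant coefficients $c_{l,a}$. Theorem \ref{B}
follows as before from (M1) and (M2) for the expectations $\mathcal E_n$.
\end{proof}

\end{document}
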